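# The Parallel Complexity of Edge Ranking and Optimal Search in Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edge ranking number of a tree is the number of queries that an optimal binary search in the tree needs in the worst case. It can be computed in linear time, but whether it can be computed efficiently in parallel has been open since the 1990s. We prove that the problem is P-complete, already for trees of height three. We also determine how close parallel algorithms can come to the optimum. Tree contraction with partially evaluated operators yields an NC algorithm with additive error $O(\log n/\log\log n)$ and ratio $1+o(1)$. No NC algorithm has additive error $o(\log n/\log\log n)$, unless every problem in P can be solved in space $n^\varepsilon$ for every $\varepsilon>0$.

## 1. Introduction

Binary search locates an unknown vertex of a path by asking on which side of an edge it lies. The same queries make sense in any tree $T$. The worst-case number of queries of an optimal strategy is the *edge ranking number* $\operatorname{rank}(T)$. It is also the least number of rounds in which $T$ can be contracted to a point if every round contracts a matching. Edge rankings were introduced for scheduling the assembly of multi-part products [10]. The search problem was studied independently [1, 16, 17], and the two were later recognized to be the same [5].

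The sequential complexity is well understood. De la Torre, Greenlaw and Schäffer gave a polynomial-time algorithm [4], and Lam and Yue a linear-time one [12]. Whether the problem is in NC or P-complete is one of the open problems listed by Greenlaw, Hoover and Ruzzo [9, Appendix B], and we know of no later resolution. The known results point in both directions:

- The analogous vertex ranking problem for trees is in NC [3].
- Edge ranking is in NC for trees of constant degree [4], and it can be approximated in NC within a factor of two [10, 13].
- A decision problem about the behavior of the greedy algorithm of [4] is P-complete [4]. This does not rule out a different, parallel algorithm for the optimum.

**Optimal rankings.** The optimum is determined by a bottom-up recurrence. Every subtree is summarized by a binary number, and every vertex applies a *packing* operator to the numbers of its children. We show that a single application of this operator can run a counter program, and that such programs can evaluate circuits.

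**Theorem 1.** *Deciding whether $\operatorname{rank}(T)\le k$ is P-complete under logspace reductions, even for trees of height three.*

**Parallelizing edge ranking.** Our algorithm follows the approach of Kuhtz and Finkbeiner to LTL path checking [11]. They contract a formula tree without waiting for all operands of an operator. When only one operand remains unevaluated, the operator is replaced on the fly by a simple unary transducer, and chains of such transducers can be collapsed in parallel.

We apply this to the packing operator. If all children but one are evaluated along a path of the tree, then the whole path acts essentially like the function

$$a\;\mapsto\;2^L\,(1+\lceil a/2^L\rceil)$$

on the number $a$ of the remaining subtree. The exponent $L$ can be computed without knowing $a$. In contrast to path checking, this replacement is not exact. However, its error is charged only to the children that are already evaluated, and never to $a$. The errors therefore do not compound when the compressed paths are joined. This allows us to evaluate a cluster with $\log n$ branches at a constant additive loss.

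**Theorem 2.** *There is an $\mathsf{AC}^3$ algorithm that, given a tree $T$ with $n$ vertices, computes an edge ranking with at most $\operatorname{rank}(T)+O(\log n/\log\log n)$ labels. The ranking is optimal if $\operatorname{rank}(T)\le\log n$. In particular, the approximation ratio is $1+O(1/\log\log n)$.*

**The additive error.** The reduction of Theorem 1 can be amplified. Under a standard hypothesis, this shows that the error of the contraction algorithm has the best possible order.

**Theorem 3.** *For every constant $c$, approximating $\operatorname{rank}(T)$ with additive error $c$ is P-hard. If an NC algorithm has additive error $o(\log n/\log\log n)$, then $\mathsf P\subseteq\mathsf{DSPACE}(n^\varepsilon)$ for every $\varepsilon>0$.*

For comparison, the best general simulation of time $t$ that we know of uses space $O(\sqrt{t\log t})$ [18].

Several ingredients are borrowed. The recurrence and the greedy rule of Section 3 are reformulations of those in [4, 12], and we include their short proofs. The labeling of paths in Section 5 is the alphabetic code of Gilbert and Moore [7]. Representing a gate together with its complement goes back to Goldschlager [8].

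Section 2 fixes notation, and Section 3 develops the packing operator. Section 4 translates circuits into trees and proves Theorems 1 and 3. Section 5 presents the contraction algorithm and proves Theorem 2. Section 6 lists open questions.

## 2. Preliminaries

### 2.1. Edge rankings

An *edge ranking* of a tree labels the edges with natural numbers so that the path between any two distinct edges with the same label contains an edge with a larger label. In particular, adjacent edges have different labels. A ranking *with $k$ labels* uses labels from $\{0,\dots,k-1\}$, and $\operatorname{rank}(T)$ is the least $k$ for which one exists. Trees are rooted, and $T_v$ is the subtree at $v$. Logarithms are binary.

**Lemma 2.1.** *Let $H_1,H_2,\dots$ be vertex-disjoint connected subgraphs of a tree, where $H_j$ is ranked with $L_j$ labels. Contract each $H_j$ to a vertex. Suppose that the resulting tree is ranked so that all edges at $H_j$ have labels at least $L_j$. Then the labels together form a ranking of the original tree.*

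*Proof.* Consider two edges with the same label. If both lie in the same $H_j$, or if neither lies in any $H_j$, then one of the given rankings separates them. Otherwise, one lies in some $H_j$ and the other does not. The path between them leaves $H_j$ through an edge with a larger label. ∎

### 2.2. Complexity classes within P

$\mathsf{AC}^i$ is the class of functions computed by logspace-uniform circuits of polynomial size, unbounded fan-in and depth $O(\log^i n)$, and $\mathsf{NC}=\bigcup_i\mathsf{AC}^i$. We use the following standard facts [2, 9].

- Logspace functions are in $\mathsf{AC}^1$. They include sorting, iterated addition, and computing the subtree sizes of a tree.
- Every function in NC is computable in polylogarithmic space.
- Evaluating a circuit of binary NOR gates on constant inputs is P-complete under logspace reductions. The gates may be assumed to be given in topological order.

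### 2.3. Tree contraction

Parallel tree contraction [14] evaluates a bottom-up recurrence by removing evaluated subtrees and compressing paths. A vertex with exactly one unevaluated child defines a unary function of the value of that child. To compress a path, one needs a small representation of the composition of these functions. In [11], the representation is a planar monotone circuit. Here it will be a single vertex with some number of leaves.

## 3. Packings

We identify a finite set $t$ of natural numbers, called *bits*, with the number $\sum_{x\in t}2^x$. A *packing* of a list $\mathbf a=(a_1,\dots,a_d)$ of positive integers consists of pairwise disjoint sets $t_1,\dots,t_d$ with $t_i\ge a_i$. Its *size* is $t_1+\dots+t_d$. We write $\operatorname{pack}(\mathbf a)$ for the least size of a packing. For the empty list it is $0$.

### 3.1. The recurrence

In a ranked tree, a label $x$ is *visible* if some edge labeled $x$ is reached from the root along a path without larger labels. The *weight* $w(T)$ is one plus the least visible set, read as a number, over all rankings of $T$. We write $w(v)$ for $w(T_v)$. The largest label of a ranking is always visible, and hence

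$$\operatorname{rank}(T)=\lceil\log w(T)\rceil .$$

**Lemma 3.1.** *If $v$ has the children $c_1,\dots,c_d$, then*
$$w(v)=1+\operatorname{pack}\big(w(c_1),\dots,w(c_d)\big).$$

*Proof.* Let $T_{c_i}$ be ranked with visible set $s_i$, and give the edge $vc_i$ the label $x_i$. The result is a ranking of $T_v$ exactly if $x_i\notin s_i$ for all $i$ and the sets
$$t_i=\{x_i\}\cup\{y\in s_i: y>x_i\}$$
are pairwise disjoint. Its visible set is then the union of the $t_i$. Since $t_i>s_i\ge w(c_i)-1$, these sets form a packing.

Conversely, let $t_1,\dots,t_d$ be an optimal packing. Rank $T_{c_i}$ with visible set $s_i=w(c_i)-1$, and let $x_i$ be the highest bit in which $t_i$ and $s_i$ differ. Then $x_i\notin s_i$, and the labels visible through $vc_i$ form a subset of $t_i$. We obtain a ranking whose visible set is at most the size of the packing. ∎

The second half of the proof is local. Once all weights and an optimal packing at every vertex are known, the labels of an optimal ranking can be read off at all vertices simultaneously.

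### 3.2. Scaling and rounding

**Lemma 3.2.**

(a) *The function $\operatorname{pack}$ is monotone in every entry, and $\operatorname{pack}(\mathbf a,\mathbf a')\ge\operatorname{pack}(\mathbf a)+\operatorname{pack}(\mathbf a')$. Moreover, $\operatorname{pack}(\mathbf a)\ge\sum_i a_i$, with equality if the $a_i$ are pairwise disjoint.*

(b) $\operatorname{pack}(2^\sigma\mathbf a)=2^\sigma\operatorname{pack}(\mathbf a)$ *for every natural number $\sigma$.*

(c) *A vertex whose children are $L$ leaves and subtrees of weights $a_1,\dots,a_d$ has the weight*
$$2^L\Big(1+\operatorname{pack}\big(\lceil a_1/2^L\rceil,\dots,\lceil a_d/2^L\rceil\big)\Big).\tag{1}$$
*It has an optimal packing that gives the bits $0,\dots,L-1$ to these $L$ leaves.*

*Proof.* Part (a) is immediate from the definition. For (b), note that $t\ge2^\sigma a$ holds exactly if $\lfloor t/2^\sigma\rfloor\ge a$.

For (c), take an optimal packing. A leaf has weight $1$, so each of the $L$ leaves holds exactly one bit. Suppose that none of them holds the bit $x<L$. Then one of them holds a bit $y\ge L$. The bit $x$ must be in use, since otherwise moving that leaf to $x$ would decrease the size. Exchanging $x$ and $y$ preserves the size and increases the set that contained $x$.

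Repeating this exchange, we may assume that the leaves hold the bits $0,\dots,L-1$. All other sets are then multiples of $2^L$, and (1) follows from Lemma 3.1. ∎

In particular, a star with $L$ leaves has weight $2^L$, and the list of $d$ ones has $\operatorname{pack}(1,\dots,1)=2^d-1$.

### 3.3. Evaluating the operator

The operator is hard to evaluate in general, as Section 4 shows. It is easy if almost all entries are powers of two.

**Lemma 3.3.** *Let a list of encoding length $N$ consist of $b$ arbitrary entries and any number of powers of two. An optimal packing can be computed in space $O(b+\log N)$.*

*Proof.* Let $\mathbf a{\downarrow}x$ result from $\mathbf a$ by subtracting $2^x$ from a largest entry, and deleting that entry if it is no longer positive. The empty list remains unchanged. We claim:

1. $\operatorname{pack}(\mathbf a)<2^{x+1}$ if and only if $\operatorname{pack}(\mathbf a{\downarrow}x)<2^x$.
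2. If $2^x\le\operatorname{pack}(\mathbf a)<2^{x+1}$, then $\operatorname{pack}(\mathbf a)=2^x+\operatorname{pack}(\mathbf a{\downarrow}x)$.

Both claims are trivial for the empty list. Otherwise, let $a_1$ be the largest entry. A packing of $\mathbf a{\downarrow}x$ of size less than $2^x$ becomes a packing of $\mathbf a$ when the bit $x$ is given to $a_1$.

Conversely, take a packing of $\mathbf a$ of size less than $2^{x+1}$. If it does not use $x$, it yields a packing of $\mathbf a{\downarrow}x$ of size less than $2^x$. If $x\in t_j$ with $j\ne1$, then $t_j>t_1\ge a_1\ge a_j$, so $t_1$ and $t_j$ may be exchanged. Hence we may assume $x\in t_1$, and removing $x$ leaves a packing of $\mathbf a{\downarrow}x$. This proves both claims.

By the first claim, we can test whether $\operatorname{pack}(\mathbf a)<2^{x+1}$ by applying ${\downarrow}x,\dots,{\downarrow}0$ and checking that the list becomes empty. The test fails immediately if, before step $y$, some entry is at least $2^{y+1}$.

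To compute an optimal packing, go through the bits in decreasing order, starting at $2N$. At bit $x$, we have $\operatorname{pack}(\mathbf a)<2^{x+1}$ for the current list $\mathbf a$. If $\operatorname{pack}(\mathbf a)<2^x$, skip the bit. Otherwise, give it to the largest entry and apply ${\downarrow}x$. This is optimal by the second claim.

In both procedures, every entry that survives until step $y$ equals its original value modulo $2^{y+1}$. The powers of two are deleted in decreasing order. The current list is therefore described by $y$, by the number of deleted powers of two, and by one flag for each of the $b$ other entries. ∎

## 4. Constructing Trees from Circuits

### 4.1. Counter programs

A *counter program* is a sequence of instructions that act on an integer counter, initially zero, and on Boolean variables:

- `inc` and `dec` add $1$ and $-1$ to the counter.
- `set` $z$ assigns $1$ to $z$ if the counter is positive, and $0$ otherwise.
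- `add` $z$ adds the value of $z$ to the counter.

Every variable is set exactly once and is added exactly once afterwards. The program is *safe* if the counter never becomes negative.

**Lemma 4.1.** *A NOR circuit with constant inputs can be translated in logspace into a counter program that is safe if and only if the circuit evaluates to $1$.*

*Proof.* For every input and every gate $z$, the program computes the two signals $z$ and $\bar z=1-z$. A signal is stored in one variable for each later use. Thus `set` $z$ abbreviates a run of consecutive `set` instructions, and `add` $z$ consumes a fresh copy.

The program consists of blocks. Each block starts and ends with counter value zero and never makes the counter negative. An input $z$ with value $1$ is handled by

> `set` $\bar z$; `inc`; `set` $z$; `dec`.

For an input with value $0$, the roles of $z$ and $\bar z$ are exchanged.

The disjunction $h=x\vee y$ of two signals whose complements are available is computed by

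> `add` $x$; `add` $y$; `set` $h$; `add` $\bar x$; `add` $\bar y$; `dec`; `dec`.

For a gate $z=\neg(x\vee y)$, we use this block twice, to compute $\bar z=x\vee y$ and $h=x\vee\bar y$. We continue with

> `add` $\bar x$; `add` $h$; `dec`; `set` $z$; `add` $\bar z$; `dec`.

After the first `dec`, the counter is $\bar x+h-1$. This is $0$ if $x=1$, and it is $\bar y$ if $x=0$. In both cases it equals the value of the gate. Hence $z$ is set correctly, and the last two instructions return the counter to zero.

The program ends with `add` $o$; `dec`, where $o$ is the output signal. The counter becomes negative exactly if $o=0$. ∎

### 4.2. From programs to packings

Consider a program with the instructions $1,\dots,K$. We call the bit $K-\tau$ *slot* $\tau$. The list $\mathbf a$ of the program contains

- two entries $2^{K-\tau}$ for every `dec` at position $\tau$, and
- one entry $2^{K-p}+2^{K-q}$ for every variable that is set at position $p$ and added at position $q$.

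**Lemma 4.2.** *The program is safe if and only if $\operatorname{pack}(\mathbf a)<2^K$.*

*Proof.* A packing of size less than $2^K$ uses only the slots $1,\dots,K$. A set of slots is at least $2^{K-\tau}$ exactly if it contains a slot $\le\tau$. It is at least $2^{K-p}+2^{K-q}$ exactly if it contains a slot $\le p-1$, or two distinct slots that are $\le p$ and $\le q$, respectively.

For a set $E$ of variables, define the following unit tasks:

- two tasks with deadline $\tau$ for a `dec` at position $\tau$;
- one task with deadline $p-1$ for a variable in $E$;
- two tasks with deadlines $p$ and $q$ for a variable outside $E$.

Then $\operatorname{pack}(\mathbf a)<2^K$ holds exactly if, for some $E$, the tasks can be placed in distinct slots no later than their deadlines. Such a placement exists exactly if at most $\tau$ tasks have deadline $\le\tau$, for all $\tau=0,\dots,K$.

Let $C_E(\tau)$ be the counter value after $\tau$ instructions when the variables in $E$ have value $1$ and all others have value $0$. Counting by instruction type shows that $\tau$ minus the number of tasks with deadline $\le\tau$ equals

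- $C_E(\tau)-1$, if instruction $\tau+1$ sets a variable in $E$, and
- $C_E(\tau)$ otherwise.

So $E$ admits a placement exactly if $C_E$ is never negative and is positive whenever a variable of $E$ is set.

Let $E^*$ be the set of variables that receive the value $1$ in the actual run. If the program is safe, then $E^*$ satisfies this condition. Conversely, let $E$ satisfy it. Induction on $\tau$ shows that $C_E(\tau)\le C_{E^*}(\tau)$ and that every variable of $E$ set by time $\tau$ belongs to $E^*$. Hence the actual counter is never negative. ∎

*Proof of Theorem 1.* The problem is in P by [4]. For a positive integer $a$, let $U_a$ be the tree whose root has one child for every bit $x$ of $a-1$, this child being the center of a star with $x$ leaves. By Lemmas 3.1 and 3.2, $w(U_a)=a$.

Given a circuit, construct the program of Lemma 4.1 and its list $\mathbf a=(a_1,\dots,a_d)$. Let $S$ be the tree whose root has the subtrees $U_{a_1},\dots,U_{a_d}$. It has height at most three and $O(K^3)$ vertices, and it is computable in logspace. Since $w(S)=1+\operatorname{pack}(\mathbf a)$, we have $\operatorname{rank}(S)\le K$ exactly if the circuit evaluates to $1$. ∎

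### 4.3. Widening the gap

We speak of the *positive* and the *negative* case, according to the value of the circuit. In the positive case, $w(S)\le2^K$. In the negative case, $w(S)>2^K$ and $\operatorname{pack}(\mathbf a)\ge 2^K$. We first widen this difference to a factor of two.

**Lemma 4.3.** *One can compute in logspace a tree $S'$ and a number $M$ such that $w(S')\le2^M$ in the positive case and $w(S')\ge2^{M+1}$ in the negative case.*

*Proof.* We build three layers and compute their weights with (1) and Lemma 3.2(a, b).

The root of $B_j$ has $K$ leaves and $j$ copies of $S$ as children. The rounded weight $\lceil w(S)/2^K\rceil$ is $1$ in the positive case and at least $2$ in the negative case. Thus
$$w(B_j)=2^{K+j}\quad\text{(positive)},\qquad w(B_j)\ge2^K(2^{j+1}-1)\quad\text{(negative)}.$$

The root of $D_a$ has $K+1$ leaves and a copy of $B_{x+1}$ for every bit $x$ of $2a-1$. The rounded weight of $B_{x+1}$ is $2^x$ in the positive case and at least $2^{x+1}$ in the negative case. Thus
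$$w(D_a)=2^{K+2}a\quad\text{(positive)},\qquad w(D_a)\ge2^{K+1}(4a-1)\quad\text{(negative)}.$$

The root of $S'$ has $K+2$ leaves and the subtrees $D_{a_1},\dots,D_{a_d}$. The rounded weight of $D_{a_i}$ is $a_i$ in the positive case and at least $2a_i$ in the negative case. In the positive case,
$$w(S')=2^{K+2}(1+\operatorname{pack}(\mathbf a))\le2^{2K+2}.$$
In the negative case,
$$w(S')\ge2^{K+2}(1+2\operatorname{pack}(\mathbf a))>2^{2K+3}.$$
We take $M=2K+2$. ∎

The *product* $T\circ Q$ is obtained by attaching a copy of $Q$ to every vertex of $T$, identifying that vertex with the root of the copy. It has $|T|\cdot|Q|$ vertices.

**Lemma 4.4.** *Let $\sigma$ be a natural number. If $w(Q)\le2^\sigma$, then $w(T\circ Q)\le2^\sigma w(T)$. If $w(Q)\ge2^\sigma$, then $w(T\circ Q)\ge2^\sigma w(T)$.*

*Proof.* We use induction on $T$. Let $T_1,\dots,T_d$ be the subtrees at the children of its root. The subtrees at the children of the root of $T\circ Q$ are the trees $T_i\circ Q$, together with the subtrees at the children of the root of $Q$.

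For the upper bound, pack the second group into the bits below $\sigma$. For the first group, use an optimal packing of the weights $w(T_i)$, shifted by $\sigma$ bits. The total size is at most
$$(2^\sigma-1)+2^\sigma(w(T)-1)=2^\sigma w(T)-1 .$$
Under the assumption of the second statement, Lemma 3.2(a, b) shows that the same expression is a lower bound for the size of every packing. ∎

*Proof of Theorem 3.* Let $S_1=S'$ and $S_{c+1}=S'\circ S_c$. By Lemmas 4.3 and 4.4,
$$\operatorname{rank}(S_c)\le cM\quad\text{(positive)},\qquad\operatorname{rank}(S_c)\ge cM+c\quad\text{(negative)}.$$
The tree $S_c$ has $n=|S'|^c$ vertices, which can be named by $c$-tuples of vertices of $S'$. It is computable in space $O(\log n)$. For constant $c$, the map from circuits to $S_{c+1}$ is a logspace reduction with a gap greater than $c$. This proves the first statement.

For the second statement, suppose that an NC algorithm has additive error $o(\log n/\log\log n)$. It runs in space $O(\log^j n)$ for some fixed $j\ge1$. Fix $\delta>0$. Given a circuit of size $m$, choose $c=\lceil m^\delta\rceil$. Since $|S'|=m^{O(1)}$, we have $c\le\log n=O(c\log m)$. Hence
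$$\frac{\log n}{\log\log n}=O\!\left(\frac{c\log m}{\log c}\right)=O(c/\delta).$$

For large $m$, the error on $S_c$ is therefore less than $c$, and the algorithm distinguishes the two cases. If the bits of $S_c$ are recomputed on demand, it needs space $O(\log^j n)=O(m^{2\delta j})$. Every language in P reduces in logspace to circuit evaluation with $m$ polynomial in the input length. Since $\delta$ was arbitrary, the claim follows. ∎

## 5. Parallel Tree Contraction for Edge Ranking

Let $T$ have $n\ge4$ vertices, and put $b=\lceil\log n\rceil$.

### 5.1. Clusters

The *level* of a vertex $v$ is $\lfloor\log_b|T_v|\rfloor$. Levels do not decrease towards the root, and there are $O(\log n/\log\log n)$ of them. A *cluster* is a maximal connected set of vertices of the same level.

A child of a cluster vertex is *inner* if it belongs to the cluster, and *outer* otherwise. Every outer child is the top vertex of a cluster of lower level.

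A vertex of a cluster is a *junction* if it is the top vertex or if its number of inner children is different from one. The remaining vertices form maximal paths, which we call *chains*.

In a cluster of level $\ell$, the vertices without inner children have disjoint subtrees of size at least $b^\ell$. The subtree of the top vertex has size less than $b^{\ell+1}$, so there are fewer than $b$ such vertices. Consequently, every vertex has fewer than $b$ inner children, and a cluster has $O(b)$ junctions and chains.

We process the levels in increasing order and maintain the following invariant.

> For the top vertex $v$ of every processed cluster of level $\ell$, the subtree $T_v$ is ranked with $R(v)$ labels, where $2^{R(v)}\le2^{5(\ell+1)}\,w(v)$.

For the next two subsections, fix a cluster of level $\ell$ and put $e=5\ell$. By the invariant, each of its outer children $c$ satisfies $2^{R(c)}\le2^e w(c)$.

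### 5.2. Compressing a chain

Let $v_1,\dots,v_m$ be a chain, listed from the top, and let $u$ be the inner child of $v_m$. Let $H$ consist of the chain together with the subtrees at all its outer children. The following lemma is the partial evaluation step. It processes $H$ without any knowledge of $T_u$.

**Lemma 5.1.** *One can compute in logspace a number $L$ and a ranking of $H$ with $L$ labels such that*
$$2^{L+1}\le2^{e+4}\big(w(v_1)-w(u)\big).$$

*Proof.* For a vertex $v_j$, sort its outer children $c_1,\dots,c_d$ by decreasing value of $R$. Put
$$r_j=\max_i\,\big(R(c_i)+i\big),$$
or $r_j=0$ if $d=0$. Label the edge $v_jc_i$ with $r_j-i$. These labels are distinct, and $r_j-i\ge R(c_i)$. By Lemma 2.1, the vertex $v_j$ together with its outer subtrees is now ranked with $r_j$ labels.

Put
$$W=\sum_j2^{r_j},\qquad L=\lceil\log W\rceil+1,\qquad z_j=2\sum_{i<j}2^{r_i}+2^{r_j}.$$
The numbers $z_j$ are increasing and less than $2W\le2^L$. Label the edge $v_jv_{j+1}$ with the highest bit in which $z_j$ and $z_{j+1}$ differ. This label is less than $L$. It is at least $\max(r_j,r_{j+1})$, because $z_{j+1}-z_j=2^{r_j}+2^{r_{j+1}}$.

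At an edge labeled $x$, the bit $x$ changes from $0$ to $1$ and the higher bits are unchanged. Between two such edges, the bit $x$ must return to $0$. In an increasing sequence this requires a higher bit to change. So the labels form a ranking of the chain, and by Lemma 2.1 we have a ranking of $H$ with $L$ labels.

It remains to prove the inequality. Consider any packing of the weights of the outer children of $v_j$. The sets of the first $i$ children have distinct highest bits, all at least $R(c_i)-e$. One of these bits is therefore at least $R(c_i)-e+i-1$. It follows that
$$1+\operatorname{pack}\big(w(c_1),\dots,w(c_d)\big)\ge2^{r_j-e-1},$$
and this also holds for $d=0$.

By Lemmas 3.1 and 3.2(a), $w(v_j)$ exceeds the weight of its inner child by at least this amount. Summing over the chain gives $w(v_1)-w(u)\ge2^{-e-1}W$. The claim follows because $2^{L+1}<8W$. ∎

### 5.3. Contraction step

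Let $v$ be the top vertex of the cluster. We obtain a tree $T'$ from $T_v$ by two kinds of replacement:

- The subtree at every outer child $c$ of a junction is replaced by a star with $R(c)$ leaves.
- For every chain, the subgraph $H$ is replaced by a single vertex with $L$ leaves, where $L$ is given by Lemma 5.1. This vertex keeps the edges to the parent of $v_1$ and to $u$. We again call it $v_1$.

Let $w'$ denote weights in $T'$.

**Lemma 5.2.** *The invariant can be established for $v$ in $O(b)$ successive logspace stages.*

*Proof.* We first compute the weights in $T'$ exactly, from the bottom up. A star has weight $2^{R(c)}$. By (1), a compressed chain has weight
$$w'(v_1)=2^L\big(1+\lceil w'(u)/2^L\rceil\big).\tag{2}$$
At a junction, all children except fewer than $b$ have weights that are powers of two. Lemma 3.3 therefore computes its weight and an optimal packing in space $O(\log n)$. There are $O(b)$ junctions and chains, and we spend one stage on each.

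Next, we show by induction from the bottom that $w'(y)\le2^{e+4}w(y)$ for every junction and every compressed chain $y$.

At a junction $y$, the weight of every child has grown by a factor of at most $2^{e+4}$. For inner children this is the induction hypothesis, and for outer children it follows from the invariant. Lemma 3.2(a, b) gives
$$w'(y)\le1+2^{e+4}(w(y)-1)\le2^{e+4}w(y).$$
At a compressed chain, (2) and Lemma 5.1 give
$$w'(v_1)\le w'(u)+2^{L+1}\le2^{e+4}w(u)+2^{e+4}\big(w(v_1)-w(u)\big)=2^{e+4}w(v_1).$$

In particular, all weights have $O(n)$ bits. With $R(v)=\lceil\log w'(v)\rceil$, we obtain $2^{R(v)}\le2^{e+5}w(v)$, as the invariant requires.

Finally, we construct the ranking. Lemma 3.1 gives a ranking of $T'$ with $R(v)$ labels. By Lemma 3.2(c), we can choose it so that the edges to the new leaves of every replacement vertex carry the smallest labels $0,1,2,\dots$. All other edges at such a vertex then have labels at least $R(c)$, or at least $L$, respectively. Delete the new leaves and put back the ranked subgraphs $T_c$ and $H$. By Lemma 2.1, the result is a ranking of $T_v$ with $R(v)$ labels. ∎

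### 5.4. The edge ranking algorithm

*Proof of Theorem 2.* The levels, clusters, junctions and chains are computable in logspace. We process the levels in increasing order, applying Lemma 5.2 to all clusters of a level in parallel. This takes $O(b\log n)=O(\log^2 n)$ logspace stages on data of polynomial size, so the computation is in $\mathsf{AC}^3$. At the root, the invariant gives a ranking with at most
$$\log w(T)+5(\log_b n+1)\;\le\;\operatorname{rank}(T)+O(\log n/\log\log n)$$
labels.

To handle small optima, we run the same schedule a second time with the exact weights of $T$. We abandon this run as soon as a weight exceeds $2^b$. Weights increase towards the root, so this happens only if $\operatorname{rank}(T)>b$.

A vertex with more than $b$ children has weight greater than $2^b$. At every other vertex, Lemma 3.3 applies. A whole chain is evaluated in one logspace stage, since the weight that is passed along it has only $O(\log n)$ bits. If the run is completed, Lemma 3.1 yields an optimal ranking, and we output it.

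Otherwise, $\operatorname{rank}(T)>\log n$, and we output the first ranking. Its additive error is an $O(1/\log\log n)$ fraction of the optimum. ∎

## 6. Conclusions

Optimal edge ranking of trees is P-complete, and hence so is computing the cost of an optimal search strategy in a tree. The difficulty is already present at a single vertex with many children. Tree contraction avoids it by rounding the children that are already evaluated and treating the few remaining ones exactly. The resulting additive error of order $\log n/\log\log n$ is optimal for NC, unless P can be simulated in space $n^\varepsilon$ for every $\varepsilon>0$.

Several questions remain open. Our hard instances have polynomially large degree, while trees of constant degree can be ranked optimally in NC. We do not know whether this extends to polylogarithmic degree. We have not determined the best multiplicative ratio that is achievable in NC. Finally, we have not optimized the depth or the number of processors of the algorithm, and it would be interesting to reach the same error with nearly linear work.
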